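\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,theorem}

\title{\bf Dirac realizations, isotropy Lie algebras and quasi-Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\SP}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theorembodyfont{\rm}
\newtheorem{example}[lemma]{Example}
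\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{{\hspace*{\fill} $\square$\\}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We remove the moment map from the quasi-Poisson side of the
Bursztyn--Crainic correspondence. For a perfect Lie algebra and a
group of adjoint type, Dirac realizations of the Cartan-Dirac structure
are equivalent to quasi-Poisson structures satisfying a pointwise
condition on their 1-jets; for no other Lie algebra is there a
pointwise criterion. In the compact semisimple case the condition holds
automatically off a closed set of codimension at least three, so every
quasi-Poisson manifold is, outside this set, a Dirac realization of
the automorphism group of the Lie algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Two facts about quasi-Poisson manifolds \cite{AK,AKM} lie behind this
paper. First, by a theorem of Bursztyn and Crainic \cite{BC}, a
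quasi-Poisson structure together with a group-valued moment map is the
same thing as a Dirac realization of the Cartan-Dirac structure.
Second, following Drinfeld \cite{Dr}, each point of a quasi-Poisson
manifold determines a lagrangian subalgebra of the double, whether or
not there is a moment map. Our aim is to use the second fact to take
the moment map out of the first, and so to decide which quasi-Poisson
manifolds come from Dirac geometry.

Let $\g$ be a semisimple Lie algebra. A symplectic action of $\g$ has
exactly one equivariant moment map. An action preserving a Poisson
structure may have none: it need not even be tangent to the symplectic
leaves. For a quasi-Poisson manifold $(M,\pi)$, with action
$\rho:\g\to\mathcal{X}(M)$, Li-Bland and \v{S}evera \cite[Thm.~2]{LS}
found a necessary condition. If there is a moment map, then the vector
fields $\rho(v)$ are images of 1-forms under
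\begin{equation}\label{eq:a}
\mathbf{a}=\pi^\sharp+\tfrac12\rho\rho^*:T^*M\longrightarrow TM .
\end{equation}
The equivalence of \cite{BC} has been reproved with pure spinors
\cite{ABM}, and extended to $D/G$-valued moment maps \cite{BC2} and to
arbitrary Manin pairs \cite{BIS}. In all these versions the moment map
is part of the data.

We show that it need not be. Let $\GG$ be the group of automorphisms of
$\g$ that preserve the invariant form. Then Dirac realizations of $\GG$
correspond bijectively to those quasi-Poisson $\g$-manifolds for which
\begin{equation}\label{eq:star}
\mbox{\it at each point, each $\rho(v)$ has the 1-jet of some
$\mathbf{a}(\alpha)$, $\alpha\in\Omega^1(M)$.}
\end{equation}
The forms $\alpha$ are not required to depend continuously on the
point. When the invariant form is definite, \eqref{eq:star} can fail
only on a set of codimension at least three. In particular, in this
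case every nondegenerate quasi-Poisson manifold is a (possibly twisted)
quasi-hamiltonian space, in exactly one way. This removes the moment map
hypothesis from \cite[Thm.~10.3]{AKM}, and has no counterpart for
Poisson structures whose leaves are not invariant.

The results are arranged in three sections.

Section \ref{sec:alg} concerns arbitrary smooth Lie algebroids. We prove
that a semisimple subalgebra of an isotropy Lie algebra which acts
trivially on the normal space to the leaf extends to a family of
isotropy subalgebras at all nearby points. This is what converts
information on 1-jets into information on a neighborhood.

Section \ref{sec:local} contains the main result, Theorem
\ref{thm:main}. It holds for all perfect Lie algebras, and it replaces
the moment map by the vanishing of an outer action on the conormal Lie
algebras of the leaves. An example shows that, for every Lie algebra
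that is not perfect, no condition on jets at individual points can do
the same.

In Section \ref{sec:global} we treat compact semisimple Lie algebras,
with no assumption on the quasi-Poisson structure (Theorem
\ref{thm:compact}). The codimension of the non-hamiltonian locus is
bounded below by the dimension of the smallest nontrivial real
representation, and the bound is attained for every simple Lie algebra
of classical type. We then find the topological obstructions for other
groups, and extend the main theorem to the $D/G$-valued moment maps of
\cite{BC2,BIS}.

The idea that Drinfeld's subalgebras should be viewed as a kind of
moment map is not ours. It appears for Poisson homogeneous spaces in the
work of Evens and Lu \cite{EL}, and is discussed by Weinstein
\cite{We}; Karolinsky and Muzykin \cite{KM} use these subalgebras to
classify homogeneous quasi-Poisson spaces. On a non-homogeneous space
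Drinfeld's map is in general discontinuous, and our contribution is to
determine where it is smooth. Existence of moment maps for Poisson
actions was studied by Ginzburg \cite{Gi} through Poisson cohomology.
The passage between moment maps and Dirac structures is quoted from
\cite{BC,BIS} and is not reproved.

\smallskip

\noindent\textbf{Notation:} Manifolds and Lie groups are smooth and
second countable, and may be disconnected. The Lie algebra $\g$ carries
an invariant nondegenerate symmetric form $(\cdot,\cdot)$, which
identifies $\g^*$ with $\g$, and $G$ is a Lie group with Lie algebra
$\g$ whose adjoint action preserves the form. We write $v_r$ and $v_l$
for right and left invariant vector fields. As in \cite{BC}, the bracket
of $\g$ is that of right invariant vector fields, actions are Lie
algebra homomorphisms, and $\pi^\sharp(\alpha)=\pi(\alpha,\cdot)$.

\section{Lie algebroids, isotropy and normal representations}\label{sec:alg}

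\subsection{The normal representation}

Let $A\to M$ be a Lie algebroid with anchor $r$. At $x\in M$ we have
the isotropy Lie algebra $\fa_x=\ker r_x$ and the normal space
$N_x=T_xM/r(A_x)$. If $e$ is a section with $e(x)\in\fa_x$, the
linearization of $r(e)$ at $x$ induces an endomorphism of $N_x$ that
depends only on $e(x)$. This is the \textbf{normal representation} of
$\fa_x$, and we denote its kernel by $\fz_x$.

The \textbf{strong kernel} $\fk_x$ is the set of values at $x$ of local
sections $e$ with $r(e)\equiv0$. Since $r$ preserves brackets,
\[
\fk_x\subseteq\fz_x\subseteq\fa_x
\]
are ideals of $\fa_x$. A point is \textbf{regular} if $r$ has constant
rank near it. Regular points form a dense open set, and at such points
$\fk_x=\fa_x$.

We will use the splitting theorem \cite[Thm.~1.1]{Fe}: near $x$, $A$ is
isomorphic to a product $TO\times B\to O\times Y$, where $B\to Y$ is a
Lie algebroid whose anchor vanishes at the point corresponding to $x$.
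This identifies $\fa_x$, $N_x$, $\fz_x$ and $\fk_x$ with the same
objects for $B$.

\subsection{Persistence of semisimple isotropy}

\begin{theorem}\label{thm:persist}
For any Lie algebroid and any point $x$, the Lie algebra $\fz_x/\fk_x$
is solvable.
\end{theorem}

For locally real analytic singular foliations, Laurent-Gengoux and
Ryvkin \cite{LGR} proved that the corresponding Lie algebra is
nilpotent. Their proof rests on the Artin--Rees lemma, which is not
available for smooth functions. Ours combines the deformation argument
of Nijenhuis and Richardson \cite{NR} with an estimate in the spirit of
Thurston's stability theorem \cite{Th}. For compact subalgebras, compare
the smooth Levi decomposition of \cite{MZ}.

\smallskip

\begin{proof}
By the Levi decomposition, it is enough to show that every semisimple
subalgebra $\fs\subseteq\fz_x$ lies in $\fk_x$. By the splitting
theorem, we may assume that $M$ is open in $\RR^n$, $x=0$, $r_0=0$ and
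$A=M\times E$, with $E=\fa_0$. Let $c_y(e,f)$ be the value at $y$ of the
bracket of the constant sections $e,f\in E$. The anchor preserves
brackets and the Jacobi identity holds, so
\begin{align}
& r_y(c_y(e,f))=(\partial_{r_ye}\,r)_y(f)-(\partial_{r_yf}\,r)_y(e),\label{eq:str1}\\
& c_y(e,c_y(f,h))+(\partial_{r_ye}\,c)_y(f,h)+c.p.=0,\label{eq:str2}
\end{align}
where $\partial$ is the directional derivative in $y$ and $c.p.$ stands
for cyclic permutations. The assumption $\fs\subseteq\fz_0$ says that
$(\partial_Xr)_0(s)=0$ for $s\in\fs$ and $X\in\RR^n$.

Let $(C^\bullet,\delta)$ be the Chevalley--Eilenberg complex of $\fs$
with coefficients in $E$, and choose a decomposition
$C^2=\delta C^1\oplus W$. Whitehead's lemma gives $H^2(\fs,E)=0$, so
$\delta$ is injective on $W$. For $\varphi\in C^1=\Hom(\fs,E)$ define
$F(y,\varphi)\in C^2$ by
\[
F(y,\varphi)(s,t)=c_y(\varphi s,\varphi t)-\varphi[s,t].
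\]
If $\iota:\fs\to E$ is the inclusion, then $F(0,\iota)=0$, and the
derivative of $F$ in $\varphi$ at this point is $\delta$. Apply the
implicit function theorem to the component of $F$ in $\delta C^1$. We
get a smooth family $\varphi_y\in C^1$, for small $y$, with
\[
\varphi_0=\iota,\qquad F_y:=F(y,\varphi_y)\in W .
\]
Put $R_y=r_y\circ\varphi_y\in\Hom(\fs,\RR^n)$. We will show that $R_y=0$
near $0$. Below, $C$ denotes constants independent of $y$.

Taking $e=\varphi_ys$ and $f=\varphi_yt$ in \eqref{eq:str1} gives
\[
R_y[s,t]=-r_yF_y(s,t)+(\partial_{R_ys}\,r)_y(\varphi_yt)
-(\partial_{R_yt}\,r)_y(\varphi_ys).
\]
The maps $r_y$ and $(X,t)\mapsto(\partial_Xr)_y(\varphi_yt)$ vanish at
$y=0$, and brackets span $\fs$. Hence
\begin{equation}\label{eq:est1}
|R_y|\le C|y|\,(|F_y|+|R_y|).
\end{equation}
Next take $\varphi_ys,\varphi_yt,\varphi_yu$ in \eqref{eq:str2}. By the
Jacobi identity of $\fs$,
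\[
c_y(\varphi_ys,F_y(t,u))+F_y(s,[t,u])+c.p.
=-\big((\partial_{R_ys}\,c)_y(\varphi_yt,\varphi_yu)+c.p.\big).
\]
If $c_y(\varphi_ys,\cdot)$ is replaced by $c_0(s,\cdot)$, the left hand
side becomes $\delta F_y(s,t,u)$. Since $F_y\in W$, it follows that
\begin{equation}\label{eq:est2}
|F_y|\le C|\delta F_y|\le C(|y|\,|F_y|+|R_y|).
\end{equation}
For small $y$, \eqref{eq:est2} gives $|F_y|\le C|R_y|$, and then
\eqref{eq:est1} gives $|R_y|\le C|y|\,|R_y|$. So $R_y=0$ near $0$.
Thus, for each $s\in\fs$, the section $y\mapsto\varphi_ys$ has zero
anchor and value $s$ at $0$.
\end{proof}

\subsection{Points with a large normal representation}

Let $N_x^{\fa_x}$ be the space of invariant normal vectors.

\begin{proposition}\label{prop:codim}
For $d\ge1$, the set of points $x$ with
$\dim(N_x/N_x^{\fa_x})\ge d$ is contained in a countable union of
submanifolds of codimension $d$.
\end{proposition}

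\begin{proof}
Let $x$ be such a point, let $k$ be the rank of $r_x$, and let $M_k$ be
the set where $r$ has rank $k$. Split $A$ near $x$ and trivialize $B$.
The anchor of $B$ becomes a map $Y\to\Hom(\fa_x,N_x)$, and $M_k$ is
locally the product of $O$ with the zero set of this map. Its
differential at $x$ has kernel $N_x^{\fa_x}$, so $d$ of its components
have independent differentials there. Hence, near $x$, $M_k$ lies in a
submanifold of codimension $d$. For each $k$, countably many such
neighborhoods cover the points of $M_k$ in question.
\end{proof}

\section{Recovering the moment map: the local picture}\label{sec:local}

\subsection{Quasi-Poisson manifolds and Dirac realizations}

A \textbf{quasi-Poisson $\g$-manifold} is a manifold $M$ with an action
$\rho$ of $\g$ and an invariant bivector field $\pi$ whose bracket
satisfies
\begin{equation}\label{eq:qp}
\{f_1,\{f_2,f_3\}\}+c.p.=\tfrac14(\rho^*df_1,[\rho^*df_2,\rho^*df_3]).
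\end{equation}
By \cite[Thm.~2.5]{BC}, $A=T^*M\oplus\g$ is then a Lie algebroid with
anchor $r(\alpha,v)=\pi^\sharp\alpha+\rho(v)$. For constant
$v,w\in\g$, its bracket is given by $[(0,v),(0,w)]=(0,[v,w])$ and
\begin{equation}\label{eq:bracket}
\begin{aligned}
{}[(0,v),(\beta,0)]&=(\Lie_{\rho(v)}\beta,0),\\
[(\alpha,0),(\beta,0)]&=(\Lie_{\pi^\sharp\alpha}\beta-i_{\pi^\sharp\beta}d\alpha,\;
\tfrac14[\rho^*\alpha,\rho^*\beta]).
\end{aligned}
\end{equation}
Leaves and regular points will always be those of $A$. We call $M$
\textbf{nondegenerate} if $r$ is onto.

Let $\dd=\g\oplus\g$, with the form
$\SP{(u,w),(u',w')}=(u,u')-(w,w')$, and define
\[
p=(p_-,p_+):A\longrightarrow\dd,\qquad
p_\pm(\alpha,v)=v\pm\tfrac12\rho^*\alpha .
\]
The Lie algebra $\dd$ acts transitively on $G$ by $\tau(u,w)=u_r-w_l$,
with lagrangian stabilizers
\[
\dd_g=\{(\Ad_gw,w)\;|\;w\in\g\}.
\]
A smooth map $J:M\to G$ is a \textbf{moment map} if
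\begin{equation}\label{eq:moment}
dJ\circ r=\tau\circ p .
\end{equation}
On elements $(0,v)$ this is equivariance. On elements $(\alpha,0)$ it
reads $dJ(\pi^\sharp\alpha)=-\frac12((\rho^*\alpha)_r+(\rho^*\alpha)_l)$,
which is the transpose of the moment map condition of \cite{AKM,BC}. If
a moment map exists, we say that $M$ is \textbf{hamiltonian}.

Let $\sigma(v)$ be the 1-form on $G$ dual to $\frac12(v_r+v_l)$. The
\textbf{Cartan-Dirac structure} $L_G=\{(v_r-v_l,\sigma(v))\}$ is twisted
by $-\phi^G$, where $\phi^G$ is the Cartan 3-form. A \textbf{Dirac
realization} of $G$ is a $-J^*\phi^G$-twisted Dirac structure $L$ on $M$
with a forward Dirac map $J:(M,L)\to(G,L_G)$ such that
$\ker(dJ)\cap L=0$. We recall \cite[Thm.~3.16, Prop.~3.19 and
Cor.~3.22]{BC}, whose proofs are local on $G$ and so allow disconnected
groups.

\begin{theorem}[Bursztyn--Crainic]\label{thm:BC}
Dirac realizations $J:(M,L)\to(G,L_G)$ correspond bijectively to
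quasi-Poisson structures on $M$ equipped with a moment map $J$, through
\[
L=\{(\pi^\sharp\alpha+\rho(v),\,C^*\alpha+J^*\sigma(v))\},\qquad
C=1-\tfrac14\rho\circ J^*(\theta^R-\theta^L),
\]
where $\theta^R,\theta^L$ are the Maurer--Cartan forms. The
quasi-Poisson structure is nondegenerate if and only if $L$ is the graph
of a 2-form, that is, $M$ is a quasi-hamiltonian $\g$-space in the sense
of \cite{AMM}.
\end{theorem}

Quasi-hamiltonian spaces whose moment map takes values in a non-identity
component of $G$ are the \emph{twisted} ones of \cite{BY,Me}.

\subsection{The Drinfeld map}

The next lemma is part of the description of quasi-Poisson structures as
Dirac structures in \cite{BCS}. We check it in order to fix the signs.

\begin{lemma}\label{lem:K}
(i) For sections $k,k'$ of $A$,
\[
p[k,k']=[pk,pk']+\Lie_{r(k)}(pk')-\Lie_{r(k')}(pk).
\]
(ii) The map $k=(\alpha,v)\mapsto(r(k),\alpha,p(k))$ identifies $A$ with
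a lagrangian subbundle $K$ of $TM\oplus T^*M\oplus\dd$, where the
pairing of $(X,\alpha,u)$ with $(Y,\beta,w)$ is
$\beta(X)+\alpha(Y)+\SP{u,w}$.
\end{lemma}

\begin{proof}
The difference of the two sides of (i) is tensorial, so we may use
sections $(df,0)$ and constant sections $(0,v)$. For these, (i) follows
from \eqref{eq:bracket} and the identities
\[
\rho^*d\{f,h\}=\Lie_{\pi^\sharp df}\,\rho^*dh-\Lie_{\pi^\sharp dh}\,\rho^*df,
\qquad
\rho^*d(\Lie_{\rho(v)}f)=[v,\rho^*df]+\Lie_{\rho(v)}\,\rho^*df .
\]
The first expresses the invariance of $\pi$, and the second the fact
that $\rho$ is an action. For (ii), we have
$\SP{pk,pk}=-2\alpha(\rho(v))=-2\alpha(r(k))$, so $K$ is isotropic. The
map is injective and $A$ has half the rank of the ambient bundle.
\end{proof}

The \textbf{Drinfeld subalgebra} at $x$ is $\fl_x=p(\fa_x)$. It is an
isotropic subalgebra of $\dd$, by Lemma \ref{lem:K}. The kernel of $p$
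on $\fa_x$ consists of the pairs $(\beta,0)$ with $\pi^\sharp\beta=0$
and $\rho^*\beta=0$, so it is the conormal space $N_x^*$. We obtain an
extension of Lie algebras
\begin{equation}\label{eq:ext}
0\longrightarrow N_x^*\longrightarrow\fa_x
\stackrel{p}{\longrightarrow}\fl_x\longrightarrow0 .
\end{equation}
As $\dim\fa_x=\dim\g+\dim N_x$, the subalgebra $\fl_x$ is lagrangian.
The map $\ell:x\mapsto\fl_x$, from $M$ to the Grassmannian of $\dd$, is
the \textbf{Drinfeld map}.

The extension \eqref{eq:ext} gives a homomorphism from $\fl_x$ to the
Lie algebra of derivations of $N_x^*$ modulo inner derivations.

\begin{definition}
The point $x$ is \textbf{inner} if this homomorphism is zero.
\end{definition}

By \eqref{eq:bracket}, for $k\in\fa_x$ and $\beta\in N_x^*$ we have
$[k,(\beta,0)]=(\Lie_{r(k)}\beta,0)$ at $x$. So the action of $\fa_x$ on
the ideal $N_x^*$ is dual to the normal representation, and
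\begin{equation}\label{eq:inner}
x\mbox{ is inner}\iff\fa_x=\fz_x+N_x^*\iff p(\fz_x)=\fl_x .
\end{equation}
This condition involves only the 1-jets of $\pi$ and $\rho$ at $x$.
Regular points are inner. A point where $\pi$ and $\rho$ vanish is inner
exactly when $\g$ acts by inner derivations on the Lie algebra $T_x^*M$
defined by the linear part of $\pi$.

\subsection{Dirac realizations without a given moment map}

\subsubsection{The equivalence theorem}

Recall that $\g$ is \textbf{perfect} if $[\g,\g]=\g$. Since
$[\g,\g]^\perp$ is the center, this means that the center is trivial. In
that case $\Ad:G\to\Ad(G)$ is a covering.

\begin{theorem}\label{thm:main}
Suppose that $\g$ is perfect and that $\Ad$ is injective on $G$. Then
Dirac realizations of $(G,L_G)$ are in one-to-one correspondence with
quasi-Poisson $\g$-manifolds such that, at every point $x$,
\begin{enumerate}
\item[(a)] $\fl_x=\dd_g$ for some $g\in G$, and
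\item[(b)] $x$ is inner.
\end{enumerate}
The realization map sends $x$ to the element $g$ in (a).

If $\Ad$ is not injective, Dirac realizations correspond to such
manifolds together with a continuous lift to $G$ of the map
$M\to\Ad(G)$ determined by (a).
\end{theorem}

No regularity of $g$ as a function of $x$ is assumed in (a).

The two directions of the theorem are given by the next two
propositions. With Section \ref{subsec:DG} in mind, we state them for
any manifold $S$ carrying a transitive action $\tau$ of $\dd$ with
lagrangian stabilizers $\dd_s$. Moment maps $J:M\to S$ are again defined
by \eqref{eq:moment}.

\begin{proposition}\label{prop:direct}
If $J:M\to S$ is a moment map, then $\fl_x=\dd_{J(x)}=p(\fk_x)$ for all
$x$. In particular, all points are inner.
\end{proposition}

\begin{proposition}\label{prop:inverse}
(i) If $x$ is inner and $\fl_x$ is perfect, then $x$ has a neighborhood
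on which the Drinfeld map is smooth and all points are inner.

(ii) If the stabilizers $\dd_s$ are perfect, then any smooth map
$J:M\to S$ with $\dd_{J(x)}=\fl_x$ for all $x$ is a moment map.
\end{proposition}

Before giving the proofs, we spell out the semisimple case and test the
hypothesis on $\g$. For semisimple $\g$, the group $\GG$ of isometric
automorphisms has Lie algebra $\g$, and its adjoint action is the
tautological one.

\begin{corollary}\label{cor:jets}
For semisimple $\g$, Dirac realizations of $\GG$ are in one-to-one
correspondence with quasi-Poisson $\g$-manifolds satisfying
\eqref{eq:star}.
\end{corollary}

\begin{proof}
The sections of $A$ on which $p_-$ equals a constant $u$ are those of
the form $e=(-\alpha,u-\frac12\rho^*\alpha)$, and
$r(e)=\rho(u)-\mathbf{a}(\alpha)$. If the 1-jet of $r(e)$ vanishes at
$x$, then $e(x)\in\fz_x$. So \eqref{eq:star} implies $p_-(\fz_x)=\g$.
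Counting dimensions, $p(\fz_x)=\fl_x$, and $\fl_x$ is the graph of a
linear map. As $\fl_x$ is an isotropic subalgebra, this map belongs to
$\GG$. Thus (a) and (b) hold.

Conversely, given a moment map, the proof of Proposition
\ref{prop:direct} produces a section with $r(e)=0$ and
$p(e)=(u,\Ad_J^{-1}u)$. Then $\rho(u)=\mathbf{a}(\alpha)$.
\end{proof}

\begin{example}(\textit{Lie algebras that are not perfect})\label{ex:center}

Suppose that $\g$ has a central element $z\ne0$. On $\RR^2$, with
coordinates $(s,t)$, let $f=e^{-1/s^2}$ and
\[
\pi=f\,\partial_s\wedge\partial_t,\qquad
\rho(v)=(z,v)\,s^{-2}f\,\partial_t .
\]
This is a smooth quasi-Poisson structure, since $\pi$ is invariant and
both sides of \eqref{eq:qp} vanish. Off the line $s=0$ it has the moment
map $\exp(-z/s)$. On that line it has the same infinite jet as the
structure $\pi=0$, $\rho=0$, which is hamiltonian. So it satisfies every
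condition on jets at single points that hamiltonian structures satisfy.

Yet there is no moment map near any point $x$ of the line. Indeed,
$\fl_x$ is the diagonal, so Proposition \ref{prop:direct} would give a
section $(\alpha,v)$ with zero anchor and $(z,v(x))\neq0$. Then
$\alpha(\partial_s)=-(z,v)/s^2$ would be unbounded. Hence perfect Lie
algebras are the only ones for which a pointwise criterion exists.
\end{example}

\begin{remark}
If $\g$ is the orthogonal sum of a perfect ideal $\g'$ and the center,
as for $\mathfrak{u}(n)$, Theorem \ref{thm:main} applies to the action
of $\g'$. The Drinfeld map of this action is invariant under the center,
because the center preserves $\pi$ and $\rho|_{\g'}$. What remains is
the abelian problem of finding an invariant moment map for the center.
\end{remark}

\subsubsection{The proofs}

\noindent{\bf Proof of Proposition \ref{prop:direct}:}\\
For $\beta\in\Omega^1(S)$, define $\tau^*\beta:S\to\dd$ by
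$\SP{\tau^*\beta,u}=\beta(\tau(u))$. The pairing of the section
\[
(0,\,-J^*\beta,\,(\tau^*\beta)\circ J)
\]
of $TM\oplus T^*M\oplus\dd$ with the element of $K$ given by $k\in A$ is
$\beta(\tau(pk)-dJ(rk))=0$. Since $K$ is lagrangian, this is a section
of $K$. It therefore defines a section $e$ of $A$ with $r(e)=0$ and
$p(e)=(\tau^*\beta)\circ J$. As $\beta$ varies, $\tau^*\beta(s)$ runs
through $\dd_s^\perp=\dd_s$. Hence
\[
\dd_{J(x)}\subseteq p(\fk_x)\subseteq p(\fz_x)\subseteq\fl_x .
\]
The two ends have the same dimension, so all the inclusions are
equalities, and $x$ is inner by \eqref{eq:inner}. \hfill$\square$

\medskip

For $u\in\dd$, let $\lambda(u)$ be the vector field on the Grassmannian
whose value at $\fl$ is the element $w\mapsto-[u,w]\bmod\fl$ of
$\Hom(\fl,\dd/\fl)$. Let $\Theta$ be the map $s\mapsto\dd_s$ on $S$.

\begin{lemma}\label{lem:equiv}
(i) The Drinfeld map is smooth at regular points, and
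$d\ell\circ r=\lambda\circ p$ on any open set where it is smooth.

(ii) We have $d\Theta\circ\tau=\lambda$, and $\Theta$ is an immersion if
the stabilizers are perfect.
\end{lemma}

\begin{proof}
Near a regular point, $\ker r$ is a subbundle on which $p$ has constant
rank, so $\ell$ is smooth. If $e$ is a section of $\ker r$ and $k$ is
any section of $A$, then $[k,e]$ is a section of $\ker r$. By Lemma
\ref{lem:K},
\[
\Lie_{r(k)}(pe)+[pk,pe]=p[k,e]\in\fl .
\]
The functions $pe$ span $\fl$, so this says that
$d\ell(rk)=\lambda(pk)$. Regular points are dense, and (i) follows by
continuity.

The same computation for the action Lie algebroid $\dd\times S$ gives
$d\Theta\circ\tau=\lambda$. If $\lambda(u)$ vanishes at a perfect
lagrangian subalgebra $\dd_s$, then
\[
\SP{u,\dd_s}=\SP{u,[\dd_s,\dd_s]}=\SP{[u,\dd_s],\dd_s}=0 .
\]
So $u\in\dd_s$ and $\tau(u)$ vanishes at $s$. Since the action is
transitive, $d\Theta$ is injective.
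\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:inverse}:}\\
(i) By \eqref{eq:inner}, $p$ maps $\fz_x$ onto $\fl_x$. So $p(\fk_x)$ is
an ideal of $\fl_x$, and $\fl_x/p(\fk_x)$ is a quotient of
$\fz_x/\fk_x$. This quotient is perfect by assumption and solvable by
Theorem \ref{thm:persist}, so it is zero. We can therefore choose local
sections $e_1,\dots,e_m$ with zero anchor whose images under $p$ form a
basis of $\fl_x$ at $x$. At nearby points $y$, the vectors $p(e_i(y))$
are independent and lie in $\fl_y$, which has dimension $m$. So they
form a smooth frame of $\fl_y$, and $p(\fk_y)=\fl_y$. Both claims
follow.

(ii) The map $\ell=\Theta\circ J$ is smooth. Lemma \ref{lem:equiv} gives
$d\Theta\circ(dJ\circ r-\tau\circ p)=0$, and $d\Theta$ is injective.
\hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{thm:main}:}\\
By Theorem \ref{thm:BC}, we must describe the moment maps of a given
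quasi-Poisson structure. If $J$ is one, Proposition \ref{prop:direct}
shows that (a) and (b) hold and that $\fl_x$ is the graph of
$\Ad_{J(x)}$.

Conversely, assume (a) and (b). Then $\fl_x$ is the graph of an element
$\Phi(x)\in\Ad(G)$, so it is isomorphic to $\g$ and is perfect. By
Proposition \ref{prop:inverse}(i), $\Phi$ is smooth as a map into
$GL(\g)$. A smooth map with values in a Lie subgroup is smooth as a map
into that subgroup \cite[Thm.~3.20]{Wa}, so $\Phi:M\to\Ad(G)$ is smooth.
Its continuous lifts to the covering group $G$ are smooth, and they are
moment maps by Proposition \ref{prop:inverse}(ii). If $\Ad$ is
injective, there is exactly one lift. \hfill$\square$

\section{Recovering the moment map: the global picture}\label{sec:global}

\subsection{Compact Lie algebras}

When the form is definite, nothing has to be assumed about the
quasi-Poisson structure. Let $d(\g)$ be the least dimension of a
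nontrivial real representation of $\g$. For compact semisimple $\g$ we
have $d(\g)\ge3$, since $\mathfrak{so}(2)$ is abelian.

\begin{theorem}\label{thm:compact}
Let $\g$ be semisimple with a positive definite form. Let $(M,\pi)$ be
any quasi-Poisson $\g$-manifold, and let $\Sigma$ be the set of points
that are not inner.
\begin{enumerate}
\item[(i)] There is a unique map $J:M\to\GG$ with $\fl_x=\dd_{J(x)}$. It
is given by
\[
J(x)w=w+\rho^*\alpha,\qquad\mbox{where }\;
(\pi^\sharp-\tfrac12\rho\rho^*)\alpha=\rho(w)\;\mbox{ at }x;
\]
the equation for $\alpha$ always has a solution.
\item[(ii)] The set $\Sigma$ is closed. Its complement is the largest
open set on which $J$ is smooth, and also the largest open set on which
the structure comes from a Dirac realization of $\GG$. This realization
is unique, and its map is $J$.
\item[(iii)] The set $\Sigma$ contains no regular point, and lies in a
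countable union of submanifolds of codimension $d(\g)$. Every leaf that
meets $\Sigma$ has codimension at least $d(\g)$.
\item[(iv)] Every leaf, including those that meet $\Sigma$, is a
quasi-hamiltonian $\g$-space whose moment map is the restriction of $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The form of $\dd$ is definite on each summand, so the lagrangian
subalgebra $\fl_x$ meets both trivially. It is therefore the graph of an
isometric automorphism $J(x)$. The elements of $A_x$ with $p_+=w$ are
the pairs $(-\alpha,w+\frac12\rho^*\alpha)$, and on them
$p_-=w+\rho^*\alpha$. Such a pair lies in $\fa_x$ exactly when $\alpha$
solves the stated equation.

(ii) By Proposition \ref{prop:inverse}(i), $M\setminus\Sigma$ is open
and $J$ is smooth on it, and Theorem \ref{thm:main} gives a unique
realization there. If $J$ is smooth on an open set, then it is a moment
map on that set, by Proposition \ref{prop:inverse}(ii). An open set that
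carries a moment map misses $\Sigma$, by Proposition \ref{prop:direct}.

(iii) Regular points are inner. Let $x\in\Sigma$. Since $\fl_x\cong\g$
is semisimple, \eqref{eq:ext} is split by a subalgebra
$\fs\subseteq\fa_x$. By \eqref{eq:inner}, $\fs$ is not contained in
$\fz_x$, so it acts nontrivially on $N_x$. By complete reducibility,
\[
\dim N_x\ge\dim(N_x/N_x^{\fa_x})\ge\dim(N_x/N_x^{\fs})\ge d(\g).
\]
Now apply Proposition \ref{prop:codim}.

(iv) Both $\pi$ and $\rho$ are tangent to a leaf $\mathcal{O}$, and make
it a nondegenerate quasi-Poisson manifold. Its Drinfeld subalgebras are
those of $M$, because $r(\alpha,v)$ and $p(\alpha,v)$ depend only on $v$
and on the restriction of $\alpha$ to $T\mathcal{O}$. All points of
$\mathcal{O}$ are regular for this structure, so we can apply (ii) and
Theorem \ref{thm:BC}.
\end{proof}

\begin{corollary}\label{cor:nondeg}
Let $\g$ be semisimple with a positive definite form.
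\begin{enumerate}
\item[(i)] Nondegenerate quasi-Poisson $\g$-manifolds are in one-to-one
correspondence with quasi-hamiltonian $\g$-spaces with moment map in
$\GG$.
\item[(ii)] A quasi-Poisson $\g$-manifold comes from a unique Dirac
realization of $\GG$ if all its leaves have the same dimension, or if
they all have codimension less than $d(\g)$.
\end{enumerate}
\end{corollary}

For instance, for the compact group $E_8$ it is enough that all leaves
have codimension less than $248$.

\subsection{The size of the non-hamiltonian locus}

\begin{example}(\textit{Orthogonal Lie algebras})\label{ex:so}

Let $\mathfrak{so}(n)$, $n\geq3$, with the negative of the trace form,
act on $\RR^n$, and take $\pi=0$. At each point the image of $\rho^*$ is
the orthogonal complement $\mathfrak{m}$ of the stabilizer $\g_x$. Since
$[\mathfrak{m},\mathfrak{m}]\subseteq\g_x$, equation \eqref{eq:qp}
holds. By Theorem \ref{thm:compact}(i), $J(x)$ is $1$ on $\g_x$ and $-1$
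on $\mathfrak{m}$. For $x\ne0$ this is conjugation by the reflection in
$x^\perp$, while $J(0)=1$. So $\Sigma=\{0\}$, which has codimension $n$.
For even $n$ these conjugations are outer automorphisms, so $\GG$ cannot
be replaced by its identity component in Corollary \ref{cor:nondeg}.
\end{example}

\begin{example}(\textit{Unitary and symplectic Lie algebras})\label{ex:su}

Let $\KK$ be $\mathbb{C}$ or $\mathbb{H}$ and let $V=\KK^n$, $n\ge2$,
with scalars acting on the right. Accordingly, let $U$ be $U(n)$ or
$Sp(n)$, and let $\g$ be $\mathfrak{su}(n)$ or $\mathfrak{sp}(n)$. Write
a small punctured ball in $V$ as $Q\times I$, where $Q$ is the unit
sphere and $I$ is an interval with coordinate $t$.

The space $V$ has a constant $U$-invariant symplectic form, and the
moment map of $\g$ is quadratic. By \cite[Thm.~7.1]{AKM}, a hamiltonian
Poisson structure whose moment map is small can be turned into a
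quasi-Poisson structure, by adding the image under $\rho$ of a canonical
$\Lambda^2\g$-valued function of the moment map. This gives a
$U$-invariant quasi-Poisson bivector field
\[
P_t+X_t\wedge\partial_t
\]
on $Q\times I$, where $P_t$ is an invariant bivector field and $X_t$ is
an invariant vector field on $Q$.

The tangent space at $v\in Q$ is $v\,\mathrm{Im}\,\KK\oplus(v\KK)^\perp$.
Taking invariants under the stabilizer of $v$, we see that the invariant
vector fields on $Q$ are $v\mapsto vq$, with $q\in\mathrm{Im}\,\KK$. The
invariant bivector fields are spanned by their wedge products and by
\[
|v|^2\sum_b b\wedge bq\;-\;\sum_e ve\wedge veq,\qquad q\in\mathrm{Im}\,\KK,
\]
where $b$ and $e$ run through real orthonormal bases of $V$ and $\KK$.
These formulas define polynomial fields on $V$ that are invariant under
dilations and tangent to all spheres about $0$. So $P_t+X_t\wedge
\partial_t$ extends to a smooth bivector field $\pi$ on $V\times I$. It
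is quasi-Poisson on each $cQ\times I$, $c>0$, hence everywhere.

At the points of $\{0\}\times I$, both $\pi$ and $\rho$ vanish. The
linear part of $\pi$ is $X_t\wedge\partial_t$, so the conormal Lie
algebra $V^*\rtimes\RR$ is solvable. The simple Lie algebra $\g$ acts
nontrivially on it, so cannot act by inner derivations. Thus $\Sigma$
contains a submanifold of codimension $\dim_\RR V$.
\end{example}

We have $d(\g)=n$ for $\mathfrak{so}(n)$, $n=3$ or $n\ge5$; $d(\g)=2n$
for $\mathfrak{su}(n)$, $n=3$ or $n\ge5$; and $d(\g)=4n$ for
$\mathfrak{sp}(n)$, $n\ge3$. These exhaust the compact simple Lie
algebras of classical type, so the bound of Theorem \ref{thm:compact} is
attained for all of them.

\begin{example}(\textit{Noncompact Lie algebras})

A noncompact semisimple Lie algebra has a proper parabolic subalgebra
$\mathfrak{p}$, and $\mathfrak{p}^\perp\subseteq\mathfrak{p}$. The
corresponding flag manifold, with $\pi=0$, is therefore a nondegenerate
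quasi-Poisson manifold. At the base point
$\fl_x\subseteq\mathfrak{p}\oplus\mathfrak{p}$, so $\fl_x$ is not a
graph, and the same holds at every point. No nonempty open set has a
moment map. Hence Theorem \ref{thm:compact} fails for every noncompact
semisimple $\g$, and condition (a) cannot be dropped from Theorem
\ref{thm:main}.
\end{example}

\begin{remark}
We leave two questions open. We do not know the optimal codimension for
the exceptional compact Lie algebras, or even whether $\Sigma$ can be
nonempty for them. Nor do we know whether continuity of $J$ on $M$
forces $\Sigma$ to be empty.
\end{remark}

\subsection{Topological obstructions}

Let $\g$ be as in Theorem \ref{thm:compact}, let $G$ be a connected Lie
group with Lie algebra $\g$ and center $Z(G)$, and let $M$ be a
connected quasi-Poisson $\g$-manifold. By transversality, generic paths
and discs miss a countable union of submanifolds of codimension at least
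three. So $M\setminus\Sigma$ is connected and has the same fundamental
group as $M$. The smooth map $J|_{M\setminus\Sigma}$ then lands in a
single component of $\GG$, which we denote by $\kappa\in\pi_0(\GG)$. If
$\kappa$ is trivial, the monodromy of the covering $G\to\Ad(G)$ gives a
homomorphism $\gamma:\pi_1(M)\to Z(G)$. Theorem \ref{thm:main} and the
lifting criterion for coverings give a complete answer for $G$.

\begin{corollary}
The manifold $M$ comes from a Dirac realization of $G$ if and only if
$\Sigma$ is empty and both $\kappa$ and $\gamma$ are trivial. In that
case $Z(G)$ acts simply transitively on the set of such realizations.
For $G=G_2,F_4,E_8$, the only condition is that $\Sigma$ be empty.
\end{corollary}

If the action of $\g$ comes from an action of $G$, the moment maps are
$G$-equivariant, because $G$ is connected. So the corollary also decides
which quasi-Poisson $G$-manifolds are hamiltonian in the sense of
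\cite{AKM}.

On nondegenerate manifolds the phenomenon of Example \ref{ex:center}
does not occur, and $\g$ can be arbitrary.

\begin{proposition}\label{prop:develop}
Let $\g$ be any Lie algebra with an invariant nondegenerate form, and
let $M$ be a connected, simply connected, nondegenerate quasi-Poisson
$\g$-manifold. If $\fl_{x_0}=\dd_{g_0}$ for some $x_0\in M$ and
$g_0\in G$, then there is a unique moment map with $J(x_0)=g_0$.
\end{proposition}

\begin{proof}
Choose a splitting $h:TM\to A$ of the anchor. The horizontal lifts
$X\mapsto(X,\tau(p(hX)))$ define a connection on $M\times G\to M$.
Parallel transport exists along every path, since it is given by left
and right translations. Along a horizontal curve $(y(t),g(t))$, the
subspaces $\fl_{y(t)}$ and $\dd_{g(t)}$ solve the same differential
equation, by Lemma \ref{lem:equiv}. So the set where $\fl_y=\dd_g$ is
preserved by parallel transport. By Lemma \ref{lem:K}, the curvature is
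\[
\tau\big(p([hX,hY]-h[X,Y])\big)\in\tau(\fl_y),
\]
and it vanishes on this set. The transport of $g_0$ along paths from
$x_0$ therefore depends only on their homotopy classes. It defines a
horizontal section $J$ with $\dd_{J(y)}=\fl_y$. For $k\in A_y$ we have
$p(k-h(rk))\in\fl_y$, so $dJ(rk)=\tau(p(h(rk)))=\tau(pk)$. Uniqueness
holds because every moment map is horizontal.
\end{proof}

If the form is definite, $\fl_{x_0}$ is the graph of an isometric
automorphism. We can then take $G=\widetilde G\rtimes\mathbb{Z}$, where
$\widetilde G$ is simply connected and the generator acts by that
automorphism. So, even when $\g$ has a center, the universal cover of a
connected nondegenerate quasi-Poisson manifold is a twisted
quasi-hamiltonian space.

\subsection{$D/G$-valued moment maps}\label{subsec:DG}

Now let $(\dd,\g)$ be any Manin pair, with a lagrangian complement to
$\g$, which we identify with $\g^*$. Let $G\subseteq D$ be connected
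groups integrating the pair, with $G$ closed. For a quasi-Poisson
$\g$-manifold in the sense of \cite{AK}, define $r$ as before and put
$p(\alpha,v)=v-\rho^*\alpha$. We need two results.

First, $K=\{(r(k),\alpha,p(k))\}$ is a Dirac structure in the product of
$TM\oplus T^*M$ with $\dd$; see \cite{BCS} and \cite[Prop.~3.5]{BIS}. So
$A\cong K$ is a Lie algebroid for which Lemma \ref{lem:K} holds. We
define $\fl_x=p(\fa_x)$, and call $x$ inner if $p(\fz_x)=\fl_x$.

Second, a choice of isotropic splitting of the exact Courant algebroid
$\dd\times D/G$ turns $\g$ into a twisted Dirac structure on $D/G$. Its
Dirac realizations correspond bijectively to quasi-Poisson
$\g$-manifolds with a map to $D/G$ satisfying \eqref{eq:moment}; see
\cite{BC2} and \cite[Prop.~3.5, Thm.~3.7]{BIS}.

\begin{theorem}\label{thm:DG}
Suppose that $\g$ is perfect. Then $\Theta:D/G\to\Ad(D)\cdot\g$ is a
covering. Dirac realizations of $D/G$ are in one-to-one correspondence
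with quasi-Poisson $\g$-manifolds such that every point is inner and
every $\fl_x$ is conjugate to $\g$, together with a continuous lift of
the Drinfeld map through $\Theta$. If $G$ is its own normalizer in $D$,
the lift exists and is unique.
\end{theorem}

\begin{proof}
The proofs of Lemma \ref{lem:equiv} and of Propositions
\ref{prop:direct} and \ref{prop:inverse} use only Lemma \ref{lem:K} and
Theorem \ref{thm:persist}, so they apply to $S=D/G$. The map $\Theta$ is
a $D$-equivariant immersion, hence a covering of its image, and it is
injective when $G$ is its own normalizer. A smooth map with values in an
orbit of a Lie group action is smooth as a map into the orbit
\cite[Thm.~5.14]{KMS}. The argument for Theorem \ref{thm:main} now
applies without change.
\end{proof}

Ordinary Poisson actions correspond to $\dd=\g\ltimes\g^*$ and
$D/G=\g^*$. For them the criterion takes the following form.

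\begin{corollary}
Let a semisimple Lie algebra act on a Poisson manifold by Poisson vector
fields. The action has an equivariant moment map if and only if, at each
point, each $\rho(v)$ has the 1-jet of some hamiltonian vector field.
\end{corollary}

\begin{proof}
Necessity is clear. If $\rho(v)-\pi^\sharp df$ has zero 1-jet at $x$,
then $(-df,v)\in\fz_x$. So the condition implies that $p(\fz_x)$
projects onto $\g$. Hence $x$ is inner, and $\fl_x$ is the graph of a
1-cocycle $\g\to\g^*$. By Whitehead's lemma, this graph is the
stabilizer of a unique point of $\g^*$. For the same reason $\Theta$ is
injective, and Theorem \ref{thm:DG} applies.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{ABM} Alekseev, A., Bursztyn, H., Meinrenken, E.:
Pure spinors on Lie groups. {\em Ast\'erisque} {\bf 327} (2009), 131--199.

\bibitem{AK} Alekseev, A., Kosmann-Schwarzbach, Y.:
Manin pairs and moment maps. {\em J. Differential Geom.} {\bf 56} (2000), 133--165.

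\bibitem{AKM} Alekseev, A., Kosmann-Schwarzbach, Y., Meinrenken, E.:
Quasi-Poisson manifolds. {\em Canad. J. Math.} {\bf 54} (2002), 3--29.

\bibitem{AMM} Alekseev, A., Malkin, A., Meinrenken, E.:
Lie group valued moment maps. {\em J. Differential Geom.} {\bf 48} (1998), 445--495.

\bibitem{BY} Boalch, P., Yamakawa, D.:
Twisted wild character varieties. arXiv:1512.08091.

\bibitem{BC} Bursztyn, H., Crainic, M.:
Dirac structures, momentum maps and quasi-Poisson manifolds. In:
{\em The breadth of symplectic and Poisson geometry}, Progr. Math. {\bf 232},
Birkh\"auser, 2005, 1--40. arXiv:math/0310445.

\bibitem{BC2} Bursztyn, H., Crainic, M.:
Dirac geometry, quasi-Poisson actions and $D/G$-valued moment maps.
{\em J. Differential Geom.} {\bf 82} (2009), 501--566.

\bibitem{BCS} Bursztyn, H., Crainic, M., \v{S}evera, P.:
Quasi-Poisson structures as Dirac structures. {\em Travaux Math.} {\bf 16} (2005), 41--52.

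\bibitem{BIS} Bursztyn, H., Iglesias Ponte, D., \v{S}evera, P.:
Courant morphisms and moment maps. {\em Math. Res. Lett.} {\bf 16} (2009), 215--232.
arXiv:0801.1663.

\bibitem{Dr} Drinfeld, V.:
On Poisson homogeneous spaces of Poisson-Lie groups.
{\em Theoret. and Math. Phys.} {\bf 95} (1993), 524--525.

\bibitem{EL} Evens, S., Lu, J.-H.:
On the variety of Lagrangian subalgebras, I.
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 34} (2001), 631--668.

\bibitem{Fe} Fernandes, R.L.:
Lie algebroids, holonomy and characteristic classes. {\em Adv. Math.} {\bf 170} (2002), 119--179.

\bibitem{Gi} Ginzburg, V.L.:
Momentum mappings and Poisson cohomology. {\em Internat. J. Math.} {\bf 7} (1996), 329--358.

\bibitem{KM} Karolinsky, E., Muzykin, K.:
On quasi-Poisson homogeneous spaces of quasi-Poisson Lie groups. arXiv:math/0303298.

\bibitem{KMS} Kol\'a\v{r}, I., Michor, P., Slov\'ak, J.:
{\em Natural operations in differential geometry}. Springer, 1993.

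\bibitem{LGR} Laurent-Gengoux, C., Ryvkin, L.:
The neighbourhood of a singular leaf. arXiv:2004.07019.

\bibitem{LS} Li-Bland, D., \v{S}evera, P.:
Quasi-Hamiltonian groupoids and multiplicative Manin pairs.
{\em Int. Math. Res. Not.} (2011). arXiv:0911.2179.

\bibitem{Me} Meinrenken, E.:
Convexity for twisted conjugation. {\em Math. Res. Lett.} {\bf 24} (2017).

\bibitem{MZ} Monnier, P., Zung, N.T.:
Levi decomposition for smooth Poisson structures. {\em J. Differential Geom.} {\bf 68} (2004).

\bibitem{NR} Nijenhuis, A., Richardson, R.W.:
Deformations of homomorphisms of Lie groups and Lie algebras.
{\em Bull. Amer. Math. Soc.} {\bf 73} (1967), 175--179.

\bibitem{Th} Thurston, W.:
A generalization of the Reeb stability theorem. {\em Topology} {\bf 13} (1974), 347--352.

\bibitem{Wa} Warner, F.:
{\em Foundations of differentiable manifolds and Lie groups}. Springer, 1983.

\bibitem{We} Weinstein, A.:
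The geometry of momentum. arXiv:math/0208108.

\end{thebibliography}
\end{footnotesize}

\end{document}
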